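\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[top=1in, left=1.5in, right=1.5in, bottom=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
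\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}

\title{Sharp flat descent for THH\\ and the failure of flat hyperdescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that topological Hochschild homology and topological cyclic homology are fpqc sheaves on $(-1)$-connective commutative ring spectra, but not on $(-2)$-connective ones, and that on connective ring spectra they are sheaves for the canonical topology. We also show that they fail flat hyperdescent, already for ordinary rings and in every characteristic. So does the cotangent complex, which answers a question of Bhatt, Morrow and Scholze.
\end{abstract}

\tableofcontents

\section{Introduction}

A standard way to compute topological Hochschild homology ($\THH$) or topological cyclic homology ($\TC$) is to pass to a faithfully flat cover on which the answer is simple, and then totalize. For ordinary commutative rings this is justified by a theorem of Bhatt--Morrow--Scholze \cite[3.4]{BMS2}, which they deduce from Bhatt's flat descent theorem for the cotangent complex \cite{bhatt}, \cite[3.1]{BMS2}. Keenan \cite{keenan} extended it to connective $\mathbb{E}_\infty$-rings, using descent along $1$-connective maps, due to Dundas--Rognes \cite{dundas-rognes}. One may then ask whether the topology can be refined, whether connectivity can be dropped, and whether \v{C}ech conerves can be replaced by hypercovers. For the \'etale topology, hyperdescent is studied by Clausen--Mathew \cite{clausen-mathew}. For the flat topology, the question is posed for the cotangent complex in \cite[Remark 3.2]{BMS2}, and to our knowledge it has remained open. Our main theorem addresses all three questions.

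\begin{thm}\label{thm:main}
Let $p$ be a prime, and let $F$ be one of
\[\THH,\quad \THH(-)^{h\TT},\quad \THH(-)^{hC_p},\quad \THH(-)_{hC_p},\quad \THH(-)^{tC_p},\quad \TC.\]
\begin{enumerate}
\item $F$ is a sheaf for the fpqc topology on $(-1)$-connective $\mathbb{E}_\infty$-rings. On connective $\mathbb{E}_\infty$-rings, it satisfies descent along every cover for the canonical topology.
\item Let $k$ be a nonzero ring, with $k/p\neq 0$ if $F=\THH(-)^{tC_p}$. There is a flat hypercover $A\to B^\bullet$ of ordinary $k$-algebras for which $F(A)\to\Tot F(B^\bullet)$ is not an equivalence.
\item Let $k$ be a nonzero countable ring, and let $F\neq\THH(-)^{tC_p}$. There is a faithfully flat map of $(-2)$-connective $\mathbb{E}_\infty$-$k$-algebras along which $F$ does not satisfy descent.
\end{enumerate}
\end{thm}

The construction used for part (2) also answers the question of \cite{BMS2} in the negative.

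\begin{thm}\label{thm:cotangent}
For every nonzero ring $k$ there is a flat hypercover $A\to B^\bullet$ of $k$-algebras such that, for every $i\geq1$, the map
\[\Omega^i_{A/k}\longrightarrow \pi_0\Tot\big({\textstyle\bigwedge^i}L_{B^\bullet/k}\big)\]
is not injective. Neither is $\HH_1(A/k)\to\pi_1\Tot\HH(B^\bullet/k)$.
\end{thm}

Part (1) of Theorem \ref{thm:main} is short. We apply the base change argument of \cite{bhatt} and the Postnikov argument of \cite[Section 3]{BMS2} directly to $\THH$, in place of the May filtration used in \cite{keenan}. The negative results take most of the work. To obtain them we would like to kill the higher homotopy groups of $\THH$ by flat covers. This is impossible as stated: the class $dx\in\THH_1(\mathbb{Q}[x])$ survives in every faithfully flat $\mathbb{Q}[x]$-algebra, because such an algebra maps to a field containing $\mathbb{Q}(x)$. However, every class can be killed after it is multiplied by enough square-zero elements.

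\begin{thm}\label{thm:killing}
Let $A$ be a ring and let $a\in\THH_j(A)$, where $j\geq1$. There are an integer $N$ and a faithfully flat, countably generated algebra $B$ over $A[t_1,\dots,t_N]/(t_1^2,\dots,t_N^2)$ such that $t_1\cdots t_N\cdot a=0$ in $\THH_j(B)$.
\end{thm}

Consequently, if $M$ is the telescope of an infinite sequence of square-zero elements, then $\THH$ with coefficients in $M$ is flat-locally discrete, although it is not discrete. This is the source of the failure of hyperdescent. Our covers are not of finite presentation, and the method says nothing about fppf hypercovers. We also do not decide whether part (3) holds for $\THH(-)^{tC_p}$.

The paper is organized as follows. Section 2 contains the positive results. Section 3 is pure commutative algebra: we construct flat algebras by a sequence of modifications, in the spirit of Hochster's construction of big Cohen--Macaulay modules \cite{hochster}, with a grading to control the process. In Section 4 we show that a class in $\THH_j(A)$ is killed by a square-zero element of a finite free $A$-algebra, and deduce Theorem \ref{thm:killing}. In Section 5 we build the counterexamples and finish the proofs.

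A \emph{ring} is an ordinary commutative ring, regarded as an Eilenberg--Mac Lane spectrum when necessary. We write $\CAlg_{\geq0}$ for connective $\mathbb{E}_\infty$-rings and $\otimes$ for the smash product. Relative tensor products are derived, except in Section 3. A map $A\to B$ of $\mathbb{E}_\infty$-rings is \emph{faithfully flat} if $\pi_0A\to\pi_0B$ is, and $\pi_0B\otimes_{\pi_0A}\pi_*A\cong\pi_*B$. We regard $\THH(A)$ as an $A$-algebra using a base point of the circle $\TT$. As in \cite{keenan}, $\TC$ is defined following \cite[II.1]{nikolaus-scholze}, so there is a natural fiber sequence
\begin{equation}\label{eq:TC}
\TC(A)\longrightarrow\THH(A)^{h\TT}\longrightarrow\prod_{\ell\text{ prime}}\big(\THH(A)^{tC_\ell}\big)^{h\TT}.
\end{equation}

\section{Descent for $(-1)$-connective ring spectra}

We begin by describing the covers for the canonical topology.

\begin{defn}
A map $A\to B$ in $\CAlg_{\geq0}$, with \v{C}ech conerve $B^\bullet$, is a \emph{universal descent map} if $X\to\Tot(X\otimes_AB^\bullet)$ is an equivalence for every bounded below $A$-module $X$.
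\end{defn}

Equivalently, $A'$ is the limit of $A'\otimes_AB^\bullet$ in $\CAlg_{\geq0}$ for every connective $A$-algebra $A'$; to see this, take $A'=A\oplus\Sigma^nX$ for all large $n$. So these maps are exactly the singleton covers for the canonical topology on $\CAlg_{\geq0}^{op}$. Since $A'$ is a natural retract of $\THH(A')$, no other map can satisfy $\THH$-descent after every connective base change.

\begin{exam}
Faithfully flat maps are universal descent maps \cite[D.6.3]{SAG}. So are the descendable maps of \cite{mathew}, which include $h$-covers of Noetherian rings \cite[11.25]{bhatt-scholze}. So are maps whose fiber $I$ is $1$-connective, because the fiber of $X\to\Tot_{r-1}(X\otimes_AB^\bullet)$ is $I^{\otimes_Ar}\otimes_AX$ \cite[2.14]{MNN}.
\end{exam}

\begin{prop}\label{prop:descent}
Let $A\to B$ be a universal descent map, let $A'$ be an $\mathbb{E}_\infty$-$A$-algebra with $\THH(A')$ bounded below, and let $G\subseteq\TT$ be a closed subgroup. Then
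\[\THH(A')_{hG}\longrightarrow\Tot\big(\THH(A'\otimes_AB^\bullet)_{hG}\big)\]
is an equivalence.
\end{prop}

\begin{proof}
Put $B^{-1}=A$. For a bounded below $\THH(A)$-module $Q$ in $\Sp^{B\TT}$, consider the augmented cosimplicial spectrum
\[K^\bullet(Q)=\big(Q\otimes_{\THH(A)}\THH(B^\bullet)\big)_{hG}.\]
We show that it is always a limit diagram; the proposition is the case $Q=\THH(A')$.

Each functor $K^m$ is exact and preserves connectivity, so $K^m(Q)\simeq\varprojlim_rK^m(\tau_{\leq r}Q)$. We may therefore assume that $Q$ is discrete. Then $Q$ is restricted from an $A$-module with trivial action along the equivariant map $\THH(A)\to A$. Hence
\[K^\bullet=K^\bullet(Q)\simeq\big(Q\otimes_A\THH(B^\bullet/A)\big)_{hG}\]
is a diagram of connective $A$-modules. For $n\geq0$, the diagram $K^\bullet\otimes_AB^n$ is obtained by applying a functor to the augmented cosimplicial $B^n$-algebra $B^\bullet\otimes_AB^n$. The latter is split, so $K^\bullet\otimes_AB^n$ is a limit diagram. Thus
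\[K^{-1}\simeq\Tot_{[n]}(K^{-1}\otimes_AB^n)\simeq\Tot_{[n]}\Tot_{[m]}(K^m\otimes_AB^n)\simeq\Tot_{[m]}K^m,\]
where the first and last equivalences use that $A\to B$ is a universal descent map.
\end{proof}

The next lemma is well known; see \cite{levy} for the use of $(-1)$-connective rings in trace methods.

\begin{lem}\label{lem:connectivity}
If $A'$ is $(-1)$-connective, then so is $\THH(A')$.
\end{lem}

\begin{proof}
The skeletal filtration of the cyclic bar construction has layers $A'\otimes(\Sigma(A'/\sphere))^{\otimes n}$, and $\Sigma(A'/\sphere)$ is connective.
\end{proof}

\begin{cor}\label{cor:positive}
Part (1) of Theorem \ref{thm:main} holds.
\end{cor}

\begin{proof}
In the situation of Proposition \ref{prop:descent}, we have descent for $\THH$ and $\THH(-)_{hC_p}$. Descent for homotopy fixed points follows by commuting limits, for $\THH(-)^{tC_p}$ by the norm sequence, and for $\TC$ by \eqref{eq:TC}. Taking $A'=A$ gives the second assertion.

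Now let $A'\to B'$ be faithfully flat, with $A'$ being $(-1)$-connective. The map $A=\tau_{\geq0}A'\to B=\tau_{\geq0}B'$ is faithfully flat, and $B'\simeq A'\otimes_AB$ by the K\"unneth spectral sequence. By Lemma \ref{lem:connectivity}, we have descent along $A'\to B'$. Finally, all six functors preserve finite products, because $\THH$ does.
\end{proof}

\section{Constructing flat algebras}

In this section $A$ is a ring, tensor products are underived, and graded rings are commutative without signs. We call the grading the \emph{weight}, and write $X_{<w}=X/X_{\geq w}$. A \emph{lattice} is a graded $A$-module which is finitely generated and projective in each weight, and zero in all sufficiently negative weights. Our goal is the following.

\begin{prop}\label{prop:flat}
Let $R=\bigoplus_{i\geq0}R_i$ be a graded $A$-algebra which is a lattice, with $R_0=A$. Let $z\in R_W$, where $W\geq1$. Suppose that $z^2=0$ and that some $A$-linear map $R_W\to A$ takes $z$ to $1$. Put $N=2W$ and
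\[\Lambda=A[t_1,\dots,t_N]/(t_1^2,\dots,t_N^2).\]
Then there are a faithfully flat, countably generated $\Lambda$-algebra $B$ and $A$-algebra maps $\varphi_1,\dots,\varphi_n:R\to B$ such that
\begin{equation}\label{eq:sum}
\varphi_1(z)+\dots+\varphi_n(z)=t_1\cdots t_N.
\end{equation}
\end{prop}

We give each $t_i$ weight $1$ and double the weights of $R$, so that $z$ has weight $N$. We will first solve \eqref{eq:sum} in an algebra which is flat in a range of weights, and then enlarge the range. The second step works because each syzygy over $\Lambda$ shifts weights by one, while the generators of our algebra have weight at least two.

\subsection{Good modules}

Modules over $\Lambda$ will be graded. Call one \emph{induced} if it is isomorphic to $\Lambda\otimes_AV$ for a lattice $V$. By the graded Nakayama lemma, summands of induced modules are induced. Since $\Lambda\cong\Hom_A(\Lambda,A)$ up to a shift, induced modules are injective relative to $A$-split monomorphisms.

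\begin{defn}
A $\Lambda$-module $X$ is \emph{$\nu$-good} if there is an $A$-split exact sequence
\[0\to X\to I^0\to I^1\to I^2\to\cdots\]
such that every $I^j$ is induced and, for $j\geq1$, the module $I^j$ vanishes in weights $<\nu-j$.
\end{defn}

In this situation $X$ is a lattice, and $X\to I^0$ is bijective in weights $<\nu-1$.

\begin{lem}\label{lem:good}
\begin{enumerate}
\item An induced module is $\nu$-good for every $\nu$.
\item An extension of $\nu$-good modules is $\nu$-good.
\item If $X$ is $\nu$-good and $w\geq\nu+N+1$, then $X_{<w}$ is $\nu$-good.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. An extension of lattices is $A$-split, so (2) is the horseshoe lemma.

For (3), recall the periodic bimodule resolution of $A[t]/(t^2)$, with differentials $t\otimes1\mp1\otimes t$. The tensor product of $N$ copies of it is a bimodule resolution of $\Lambda$ with terms $\Lambda\otimes_AU_j\otimes_A\Lambda$, where $U_j$ is finite free and concentrated in weight $j$. It is split as a complex of one-sided modules. Applying $\Hom_\Lambda(-,X_{\geq w})$ gives an $A$-split resolution $X_{\geq w}\to J^\bullet$ with
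\[J^j=\Hom_A(\Lambda\otimes_AU_j,X_{\geq w}).\]
This module is induced, and vanishes in weights $<w-N-j$.

Let $X\to I^\bullet$ exhibit $X$ as $\nu$-good, and extend $X_{\geq w}\to X$ to a chain map $J^\bullet\to I^\bullet$. Its cone
\[J^0\to I^0\oplus J^1\to I^1\oplus J^2\to\cdots\]
is $A$-linearly homotopy equivalent to $X_{<w}$. In particular the first map is $A$-split injective, hence $\Lambda$-split, and its cokernel is induced. Replacing the first two terms by this cokernel gives an $A$-split resolution of $X_{<w}$ by induced modules. For $j\geq1$ its $j$-th term is $I^j\oplus J^{j+1}$, which vanishes in weights $<\nu-j$.
\end{proof}

\subsection{Flatness in a range}

Call a graded $\Lambda$-algebra $B$ \emph{connected} if $\Lambda\to B$ is bijective in weights $\leq1$.

\begin{lem}\label{lem:start}
There are a connected, $(N+4)$-good $\Lambda$-algebra $B$ and $A$-algebra maps $\varphi_i:R\to B$ satisfying \eqref{eq:sum}.
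\end{lem}

\begin{proof}
Put $w=2N+5$. Let $\Gamma=\bigoplus_{i\geq0}A\gamma_i$ be the divided power Hopf algebra, with $\gamma_i$ in weight $iN$ and $\Delta\gamma_i=\sum_{a+b=i}\gamma_a\otimes\gamma_b$. Since $z^2=0$, there is a ring map $\Gamma\to R$ sending $\gamma_1$ to $z$ and $\gamma_i$ to $0$ for $i\geq2$. In the same way, $t_1\cdots t_N$ defines a ring map $\Gamma\to\Lambda$.

Through $\Delta$, the tensor power $S=R^{\otimes_Aw}$ is a $\Gamma$-algebra. The element $\gamma_i$ maps to the $i$-th elementary symmetric polynomial in the $w$ copies of $z$. For $i\leq w$, some linear functional takes this element to $1$: use the given functional on $i$ of the factors and the augmentation on the others. Hence there is an $A$-split exact sequence of $\Gamma$-modules
\[0\to\Gamma_{<w}\to S_{<w}\to Q\to0,\]
in which $Q$ is a lattice concentrated in positive weights.

It follows that $(S^{\otimes_Aw})_{<w}$ has a filtration with subquotients
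\[\big(Q^{\otimes_Ai}\otimes_A\Gamma\otimes_AS^{\otimes_A(w-i-1)}\big)_{<w}\quad(0\leq i<w)\qquad\text{and}\qquad(Q^{\otimes_Aw})_{<w}=0.\]
Because $\Gamma$ is a Hopf algebra, the diagonal action on $\Gamma\otimes_AY$ is isomorphic to the action on the first factor alone. So each subquotient has the form $(\Gamma\otimes_AY)_{<w}$ for a lattice $Y$. Such modules are projective among the $\Gamma$-modules concentrated in weights $<w$. Therefore
\[(S^{\otimes_Aw})_{<w}\cong(\Gamma\otimes_AV)_{<w}\]
for a lattice $V$ concentrated in even nonnegative weights, with $V_0=A$.

Define $B=(\Lambda\otimes_\Gamma S^{\otimes_Aw})_{<w}$. As a module, $B\cong(\Lambda\otimes_AV)_{<w}$, so $B$ is connected, and it is $(N+4)$-good by Lemma \ref{lem:good}. Let the $\varphi_i$ be given by the $w^2$ tensor factors $R$. Both sides of \eqref{eq:sum} are the image of $\gamma_1$.
\end{proof}

\subsection{Enlarging the range}

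\begin{lem}\label{lem:step}
Let $\nu\geq N+4$, and let $B$ be a connected, $\nu$-good $\Lambda$-algebra. There are a connected, $(\nu+1)$-good $\Lambda$-algebra $B'$ and a map of graded $\Lambda$-algebras $B\to B'$ which is bijective in weights $<\nu-1$.
\end{lem}

\begin{proof}
Let $B\to I^\bullet$ exhibit $B$ as $\nu$-good. Put $I=I^0$, $Q=I/B$ and $w=2\nu-2$. The lattice $Q$ vanishes in weights $<\nu-1$. Since $B$ is connected, we can write $I=\Lambda\cdot1\oplus\overline I$, where $\overline I=\Lambda\otimes_AV$ and $V$ is concentrated in weights $\geq2$. Put $\overline B=B\cap\overline I$. Then $B=\Lambda\oplus\overline B$ and $\overline I/\overline B=Q$.

The groups $\Tor_*^\Lambda(Q,Q)$ vanish in weights $<w$, and $\overline I$ is projective. Hence, in weights $<w$,
\begin{equation}\label{eq:tor}
\Tor_1^\Lambda(\overline B,Q)=0\qquad\text{and}\qquad\overline B\otimes_\Lambda Q\cong\overline I\otimes_\Lambda Q=V\otimes_AQ.
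\end{equation}

Let $P$ be the pushout of the $B$-modules
\[B\longleftarrow B\otimes_\Lambda B\longrightarrow B\otimes_\Lambda I,\]
where the first map is multiplication and $B$ acts on the left-hand tensor factors. The map $\iota:B\to P$ is bijective in weights $<\nu-1$, because $B\to I$ is. As a $\Lambda$-module, $P$ is the cokernel of
\[\overline B\otimes_\Lambda B\longrightarrow I\oplus(\overline B\otimes_\Lambda I),\qquad b\otimes b'\longmapsto(-bb',\,b\otimes b').\]
By \eqref{eq:tor}, in weights $<w$ the second component is injective, with cokernel $V\otimes_AQ$. We obtain an exact sequence
\[0\to I_{<w}\to P_{<w}\to(V\otimes_AQ)_{<w}\to0.\]
The module $V\otimes_AQ$ has a resolution with $j$-th term $V\otimes_AI^{j+1}$. This term vanishes in weights $<2+\nu-(j+1)$, so $V\otimes_AQ$ is $(\nu+1)$-good. Since $w\geq(\nu+1)+N+1$, Lemma \ref{lem:good} shows that $B'=P_{<w}$ is $(\nu+1)$-good.

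It remains to make $B'$ an algebra. If two homogeneous elements have total weight $<w$, then one of them has weight $<\nu-1$, and so is uniquely of the form $\iota(b)$. We define the product by the module structure: $\iota(b)\cdot y=by$. This is well defined and commutative, since $b\,\iota(b')=\iota(bb')=b'\iota(b)$. The same identity shows that $\iota(b)\cdot y=by$ in $B'$ for $b$ of any weight. Among three homogeneous elements of total weight $<w$, at least two lie in the image of $\iota$, so associativity follows from that of the $B$-action. Thus $B'$ is a graded ring and $B\to B'$ is a ring map. It is connected because $B$ is.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Start with Lemma \ref{lem:start}, apply Lemma \ref{lem:step} repeatedly, and let $B$ be the colimit. Equation \eqref{eq:sum} persists. Each weight stabilizes, so $B$ is a connected lattice, and for every $\nu$ it agrees with an induced module in weights $<\nu-1$. Hence $V=B/(t_1,\dots,t_N)B$ is a lattice. An $A$-linear section $V\to B$ induces a map $\Lambda\otimes_AV\to B$, which is bijective in weights $<\nu-1$ for every $\nu$, and is therefore an isomorphism. As $V_0=A$, the algebra $B$ is faithfully flat over $\Lambda$.
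\end{proof}

\section{Killing classes in $\THH$}

We now produce the input for Proposition \ref{prop:flat}. The idea is to represent a class in $\THH_j(A)$ by a diagram of free modules on a finite simplicial complex, and to write this diagram into the multiplication table of a finite free $A$-algebra.

\subsection{Diagrams of free modules}

For a small category $J$ and functors $X:J\to\Sp$ and $Y:J^{op}\to\Sp$, we write
\[X\otimes_JY=\Big|[n]\mapsto\bigoplus_{j_0\to\dots\to j_n}X(j_0)\otimes Y(j_n)\Big|\]
for the coend. If $X$ and $Y$ take values in $A$-modules, this is an $A$-bimodule.

Let $\cC$ be the category of the $A$-modules $A^n$, $n\geq0$. Given $\cF:J\to\cC$, let $\cF^\vee$ be its objectwise dual. Evaluation defines a map of bimodules $\cF\otimes_J\cF^\vee\to A$. The following lemma is a form of the identification of $\THH$ with Mac Lane homology \cite{pirashvili-waldhausen}.

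\begin{lem}\label{lem:maclane}
The evaluation map $\id\otimes_\cC\id^\vee\to A$ is an equivalence.
\end{lem}

\begin{proof}
View $\id$ as a functor $\cC\to\Sp$, and put $h=\Sigma^\infty_+\Hom_A(A,-)$. The counit $h\to\id$ induces a section
\[A\simeq h\otimes_\cC\id^\vee\longrightarrow\id\otimes_\cC\id^\vee\]
of evaluation. To see that it is an equivalence, map into a spectrum $Z$. We must show that $\Map(\id,G)\to\Map(h,G)$ is an equivalence, where $G(c)$ is the spectrum of maps $c^\vee\to Z$. The functor $G$ preserves finite products, and we may replace it by its connective cover. Since $\cC$ is additive, $\Omega^\infty$ is an equivalence from product-preserving functors $\cC\to\Sp_{\geq0}$ to product-preserving functors from $\cC$ to spaces \cite[C.1.5]{SAG}. So both mapping spaces are $\Map(\Hom_A(A,-),\Omega^\infty G)$.
\end{proof}

Next we replace $\cC$ by a poset. This is a version of the fact that every category is a localization of a poset \cite[Tag 02MC]{kerodon}; we prove what we need.

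\begin{lem}\label{lem:factor}
Let $\lambda:J\to J'$ be a functor. Suppose that for every arrow $u:c'\to c$ of $J'$, the category of factorizations $c'\to\lambda(j)\to c$ of $u$, with $j\in J$, is weakly contractible. Then $X\lambda\otimes_JY\lambda\to X\otimes_{J'}Y$ is an equivalence for all $X$ and $Y$.
\end{lem}

\begin{proof}
Both sides preserve colimits in each variable, so we may take $X=\Sigma^\infty_+\Hom(c',-)$ and $Y=\Sigma^\infty_+\Hom(-,c)$. The target is then $\Sigma^\infty_+\Hom(c',c)$. The source is the sum over $u$ of the suspension spectra of the categories of factorizations of $u$.
\end{proof}

\begin{lem}\label{lem:complex}
Let $a\in\THH_j(A)$. There are a finite simplicial complex, with poset of nonempty faces $P$, and a functor $\cF:P\to\cC$ such that $a$ lifts to $\pi_j\THH(A;\cF\otimes_P\cF^\vee)$.
\end{lem}

\begin{proof}
Let $P_1$ be the poset of pairs $(S,f)$, where $S\subset\nn$ is finite and nonempty and $f:S\to\cC$ is a functor, ordered by restriction. Define $\lambda:P_1\to\cC$ by $\lambda(S,f)=f(\max S)$. The factorizations of $u:c'\to c$ form a poset, with elements $y=(S,f,\alpha,\beta)$ such that $\beta\alpha=u$. Given finitely many of them, choose $n$ larger than all elements of their sets $S$. Let $f^+$ extend $f$ to $S\cup\{n\}$ by the arrow $\beta:f(\max S)\to c$. The inequalities
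\[y\leq(S\cup\{n\},f^+,u,\id)\geq(\{n\},c,u,\id)\]
are natural in $y$. So the inclusion of every finite subposet is null-homotopic, and Lemma \ref{lem:factor} applies. With Lemma \ref{lem:maclane}, we get $\lambda\otimes_{P_1}\lambda^\vee\simeq A$.

Since $\THH(A;-)$ preserves filtered colimits, $a$ lifts to $\pi_j\THH(A;\lambda\otimes_{P_2}\lambda^\vee)$ for some finite subposet $P_2\subseteq P_1$. Let $P$ be the poset of nonempty chains in $P_2$; these are the faces of a finite simplicial complex. The functor $\max:P\to P_2$ also satisfies the hypothesis of Lemma \ref{lem:factor}. Indeed, the factorizations of $\rho\leq\tau$ are the chains $\sigma$ with $\rho\leq\max\sigma\leq\tau$, and this poset is contracted by $\sigma\subseteq\sigma\cup\{\tau\}\supseteq\{\tau\}$. Take $\cF=\lambda\circ\max$.
\end{proof}

\subsection{A finite free algebra}

We encode $\cF$ as a squarefree module, as in Stanley--Reisner theory \cite{yanagawa}.

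\begin{prop}\label{prop:finite}
Let $a\in\THH_j(A)$, where $j\geq1$. There are a graded $A$-algebra $R$ and an element $z\in R$ which satisfy the hypotheses of Proposition \ref{prop:flat}, such that $z\cdot a=0$ in $\THH_j(R)$.
\end{prop}

\begin{proof}
Choose $P$ and $\cF$ as in Lemma \ref{lem:complex}, and let $V$ be the set of vertices. Write $f_{\sigma\tau}:\cF(\sigma)\to\cF(\tau)$ for the structure maps. Put
\[E=A[x_v:v\in V]/(x_v^2:v\in V),\qquad Y=\bigoplus_{\sigma\in P}\cF(\sigma).\]
The algebra $E$ has a basis of monomials $x_S$, for $S\subseteq V$. Let $x_v$ act on $\cF(\sigma)$ by $f_{\sigma,\sigma\cup\{v\}}$ if $v\notin\sigma$ and $\sigma\cup\{v\}\in P$, and by zero otherwise. Nonempty subsets of faces are faces, so these operators commute, and $Y$ is an $E$-module. Form the trivial square-zero extensions
\[R'=E\oplus Y,\qquad R=R'\oplus\Hom_A(R',A).\]
The module $\Hom_A(R',A)$ is the direct sum of the $\cF(\sigma)^\vee$ and of the free module on the dual basis elements $x_S^\vee$. Let $z=x_\emptyset^\vee$, so that $z^2=0$.

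Give $x_S$ weight $|S|$ and $\cF(\sigma)$ weight $|\sigma|$. Put $W=|V|+1$, and place the dual of $R'_i$ in weight $W-i$. Then $R$ is a finite free graded $A$-algebra, $R_0=A$, and $z$ is a basis element of $R_W$.

For $\sigma\subseteq\tau$ in $P$, $m\in\cF(\sigma)$ and $\mu\in\cF(\tau)^\vee$, the definitions give
\begin{equation}\label{eq:products}
x_{\tau\setminus\sigma}\,m=f_{\sigma\tau}m,\qquad x_{\tau\setminus\sigma}\,\mu=\mu\circ f_{\sigma\tau},\qquad m\mu=\mu(f_{\sigma\tau}m)\,x^\vee_{\tau\setminus\sigma}.
\end{equation}
Let $\Pi$ be the free commutative monoid on the $x_v$. It acts on $R$ by multiplication. Let $P\to B\Pi$ be the functor sending $\sigma\subseteq\tau$ to $x_{\tau\setminus\sigma}$. By the first two formulas in \eqref{eq:products}, the inclusions of $\cF(\sigma)$ and $\cF(\sigma)^\vee$ in $R$ are natural over this functor. They induce the top arrow in a square of $A$-bimodules
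\[\begin{array}{ccc}
\cF\otimes_P\cF^\vee&\longrightarrow&R\otimes_{B\Pi}R\\
\downarrow&&\downarrow\\
A&\xrightarrow{\ \ z\ \ }&R,
\end{array}\]
whose right-hand arrow is the $R$-bimodule map given by multiplication. The source is connective and $R$ is discrete, so commutativity can be checked on $\pi_0$, where it is the third formula in \eqref{eq:products} for $\sigma=\tau$. It follows that $z\cdot a$ is the image of a lift of $a$ under
\[\THH(A;\cF\otimes_P\cF^\vee)\xrightarrow{\ \theta\ }\THH(R;R\otimes_{B\Pi}R)\longrightarrow\THH(R).\]
We finish by showing that $\theta$ is zero on $\pi_j$.

For $A$-modules $X$ and $X'$ we have $\THH(A;X\otimes X')\simeq X\otimes_AX'$, and similarly over $R$. So $\theta$ is the realization of a map of simplicial abelian groups, given in degree $n$ by
\[\bigoplus_{\sigma_0\subseteq\dots\subseteq\sigma_n}\cF(\sigma_0)\otimes_A\cF(\sigma_n)^\vee\longrightarrow\bigoplus_{\Pi^n}R,\qquad m\otimes\mu\longmapsto m\mu\,[x_{\sigma_1\setminus\sigma_0}|\cdots|x_{\sigma_n\setminus\sigma_{n-1}}].\]
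Let $D$ be the free simplicial $A$-module on the nerve of the poset of \emph{all} subsets of $V$. By \eqref{eq:products}, our map factors through $D$ as the composite of
\begin{align*}
m\otimes\mu&\longmapsto\mu(f_{\sigma_0\sigma_n}m)\,[\sigma_0\subseteq\dots\subseteq\sigma_n],\\
[S_0\subseteq\dots\subseteq S_n]&\longmapsto x^\vee_{S_n\setminus S_0}\,[x_{S_1\setminus S_0}|\cdots|x_{S_n\setminus S_{n-1}}].
\end{align*}
The first map is simplicial because $\cF$ is a functor. The second is simplicial because $x_Sx_{S'}^\vee=x^\vee_{S'\setminus S}$ for $S\subseteq S'$. The poset of all subsets of $V$ is contractible, so $\pi_jD=0$ for $j\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:killing}]
Apply Proposition \ref{prop:flat} to the pair $(R,z)$ of Proposition \ref{prop:finite}. Each $\varphi_i$ is a map of $A$-algebras, so $\varphi_i(z)\cdot a=0$ in $\THH_j(B)$. Now sum over $i$ and use \eqref{eq:sum}.
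\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Part (1) is Corollary \ref{cor:positive}. In this section we prove parts (2) and (3), together with Theorem \ref{thm:cotangent}.

\subsection{The hypercover}

A \emph{flat hypercover} of a ring $A$ is a cosimplicial $A$-algebra $B^\bullet$ such that every latching map $L^mB\to B^m$ is faithfully flat. Here $L^mB$ is the colimit, in $A$-algebras, over the proper faces of $[m]$; in particular $L^0B=A$. Latching objects are iterated pushouts along lower latching maps, so they agree with their derived versions. Thus a flat hypercover is also an fpqc hypercover of $\mathbb{E}_\infty$-rings. Flat hypercovers are stable under base change and filtered colimits.

Let $C$ be a ring containing elements $t_1,t_2,\dots$ of square zero, and put
\[M=\varinjlim\big(C\xrightarrow{t_1}C\xrightarrow{t_2}C\xrightarrow{t_3}\cdots\big).\]
Let $e_r\in M$ be the image of $1$ in the $r$-th copy of $C$, so that $e_r=t_re_{r+1}$. The module $M$ is flat, and $M\otimes_CM=0$ because $t_r^2=0$. Modules of this kind are familiar from the study of Bousfield classes \cite{neeman,dwyer-palmieri}. For an $\mathbb{E}_\infty$-$C$-algebra $B$, write
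\[\THH(B;M)=\THH(B;B\otimes_CM)\simeq\THH(B)\otimes_CM.\]
Its homotopy groups are $\THH_j(B)\otimes_CM$.

\begin{prop}\label{prop:hypercover}
Every ordinary $C$-algebra $A$ has a flat hypercover $B^\bullet$ such that $\THH(B^n;M)$ is discrete for all $n\geq0$.
\end{prop}

\begin{proof}
Call a map of $C$-algebras \emph{null} if it induces zero on $\pi_j\THH(-;M)$ for all $j\geq1$. We first claim that every $C$-algebra $B$ has a faithfully flat null map $B\to E$. Let $a\in\THH_j(B)$ with $j\geq1$, and let $r\geq1$. Take the algebra of Theorem \ref{thm:killing}, and base change it along the map to $B$ which sends its $N$ variables to $t_r,\dots,t_{r+N-1}$. In the resulting faithfully flat $B$-algebra, the class
\[a\otimes e_r=t_r\cdots t_{r+N-1}\,a\otimes e_{r+N}\]
vanishes. The tensor product over $B$ of these algebras, for all $j$, $a$ and $r$, is the required $E$.

Now let $B^\bullet$ be any flat hypercover of $A$, fix $n$, and choose a faithfully flat null map $B^n\to E$. Evaluation at $[n]$, from cosimplicial $A$-algebras to $A$-algebras, has a left adjoint $\Phi$. In degree $m$, the algebra $\Phi(E)$ is the tensor product of copies of $E$ indexed by the maps $[n]\to[m]$. Its $m$-th latching object is the tensor product of the copies indexed by the non-surjective maps. Put
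\[B'^\bullet=B^\bullet\otimes_{\Phi(B^n)}\Phi(E).\]
The latching map $L^mB'\to B'^m$ is the composite of a base change of $L^mB\to B^m$ and of one base change of $B^n\to E$ for each surjection $[n]\to[m]$. So $B'^\bullet$ is a flat hypercover. The map $B^n\to B'^n$ factors through $E$, and is therefore null.

Starting from the constant hypercover, perform this construction along a sequence of integers in which every $n\geq0$ occurs infinitely often. Since $\THH(-;M)$ preserves filtered colimits, the colimit has the required property.
\end{proof}

\subsection{Removing the coefficients}

We use the weight decomposition of $\THH$ for a trivial square-zero extension; see \cite[Section 4.5]{raskin} and \cite{lindenstrauss-mccarthy}. For a ring spectrum $B$ and a bimodule $X$, there is a natural $\TT$-equivariant equivalence
\begin{equation}\label{eq:weights}
\THH(B\oplus X)\simeq\THH(B)\oplus\bigoplus_{n\geq1}\Ind_{C_n}^{\TT}\Sigma^{-1}\THH\big(B;(\Sigma X)^{\otimes_Bn}\big).
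\end{equation}
Here $\Ind$ is left adjoint to restriction, and $C_n$ acts by rotating the factors. For an $\mathbb{E}_\infty$-$C$-algebra $B$, put $\widetilde B=B\otimes_C(C\oplus M)$.

\begin{lem}\label{lem:retract}
Let $F$ be one of the functors of Theorem \ref{thm:main} other than $\THH(-)^{tC_p}$. Then $\THH(B;M)$ or its suspension is a retract of $F(\widetilde B)$, naturally in $B$.
\end{lem}

\begin{proof}
Since $M\otimes_CM=0$, the terms with $n\geq2$ in \eqref{eq:weights} vanish. Hence the fiber of the split map $\THH(\widetilde B)\to\THH(B)$ is the induced $\TT$-spectrum $Y=\TT_+\otimes\THH(B;M)$. We have $Y^{tC_\ell}=0$ for all primes $\ell$, and
\[Y^{hC_p}\simeq Y_{hC_p}\simeq(\TT/C_p)_+\otimes\THH(B;M),\qquad Y^{h\TT}\simeq\Sigma\THH(B;M).\]
By \eqref{eq:TC}, the fiber of the split map $\TC(\widetilde B)\to\TC(B)$ is also $Y^{h\TT}$.
\end{proof}

In the next two proofs we take
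\begin{equation}\label{eq:ring}
C=k[t_1,t_2,\dots]/(t_1^2,t_2^2,\dots),\qquad A=C[x_1,x_2,\dots].
\end{equation}
We have $e_1\neq0$ in $M$, because $t_1\cdots t_r\neq0$ in $C$ for every $r$. Therefore
\begin{equation}\label{eq:nonzero}
dx_1\cdots dx_i\otimes e_1\neq0\quad\text{in }\pi_i\THH(A;M)
\end{equation}
for every $i$, as one sees by mapping to $\HH_i(A/C)\otimes_CM=\Omega^i_{A/C}\otimes_CM$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2) for $F\neq\THH(-)^{tC_p}$, and of Theorem \ref{thm:cotangent}]
Let $B^\bullet$ be the hypercover of $A$ given by Proposition \ref{prop:hypercover}. A totalization of discrete spectra has no positive homotopy groups. So the nonzero class $dx_1\otimes e_1$ lies in the kernel of
\[\pi_1\THH(A;M)\longrightarrow\pi_1\Tot\THH(B^\bullet;M)=0.\]
Now $\widetilde B^\bullet$ is a flat hypercover of $\widetilde A$. By Lemma \ref{lem:retract}, the map $F(\widetilde A)\to\Tot F(\widetilde B^\bullet)$ is not injective on homotopy groups.

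For an ordinary $C$-algebra $B$ there are natural maps
\[\THH(B;M)\longrightarrow\THH(\widetilde B)\longrightarrow\HH(\widetilde B/k)\longrightarrow\Sigma L_{\widetilde B/k}.\]
The last one comes from the Hochschild--Kostant--Rosenberg filtration, whose zeroth graded piece is split off by $\widetilde B\to\HH(\widetilde B/k)$. For $B=A$, these maps carry $dx_1\otimes e_1$ to $e_1\,dx_1$. So this class dies in $\pi_1\Tot\HH(\widetilde B^\bullet/k)$ and in $\pi_0\Tot L_{\widetilde B^\bullet/k}$. By multiplicativity, $e_1\,dx_1\cdots dx_i$ dies in $\pi_0\Tot\bigwedge^iL_{\widetilde B^\bullet/k}$. It is nonzero in $\Omega^i_{\widetilde A/k}$, since $\widetilde A$ is a polynomial ring on the $x_i$ over $C\oplus M$.
\end{proof}

\subsection{The connectivity bound is sharp}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $k$ be countable, and keep the notation \eqref{eq:ring}. Let $N$ be the integer given by Theorem \ref{thm:killing} for $dx\in\THH_1(k[x])$, and put
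\[a_i=t_{(i-1)N+1}\cdots t_{iN}\,dx_i\in\THH_1(A).\]
Taking base changes and a tensor product, we find a countable, faithfully flat $A$-algebra $B$ in which every $a_i$ dies. Let $B^\bullet$ be its \v{C}ech conerve.

Let $K=\sphere\oplus\Sigma^{-2}\sphere$ be the trivial square-zero extension. Then $\widetilde A\otimes K\to\widetilde B\otimes K$ is a faithfully flat map of $(-2)$-connective $\mathbb{E}_\infty$-$k$-algebras. Suppose that $F$ satisfies descent along it. By Lemma \ref{lem:retract}, the map
\[\THH(A;M)\otimes\THH(K)\longrightarrow\Tot\big(\THH(B^\bullet;M)\otimes\THH(K)\big)\]
is an equivalence.

By \eqref{eq:weights}, the weight $m$ summand of $\THH(K)$ is the cofiber of $1-g$ on $\Sigma^{-1}(\sphere^{-1})^{\otimes m}$, where $g$ is the cyclic permutation. For odd $m$ this permutation is even, so the summand is $\sphere^{-m-1}\oplus\sphere^{-m}$. Passing to a retract, we conclude that the $\THH(A)$-module
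\[Q=\bigoplus_{m\text{ odd}}\Sigma^{-m}\THH(A;M)\]
is the totalization of $Q\otimes_{\THH(A)}\THH(B^\bullet)$.

Let $I$ be the fiber of $\THH(A)\to\THH(B)$, and take tensor products over $\THH(A)$. Since $\THH(B^\bullet)$ is the \v{C}ech conerve of this map, the conclusion means that $\varprojlim_rI^{\otimes r}\otimes Q\simeq0$. So the tower of groups $\pi_0(I^{\otimes r}\otimes Q)$ has vanishing $\varprojlim$ and $\varprojlim^1$. These groups are countable, and a tower of countable abelian groups with vanishing $\varprojlim^1$ is Mittag-Leffler \cite{gray}. As its limit is zero, the tower is pro-zero. In particular, the map $\pi_0(I^{\otimes m}\otimes Q)\to\pi_0Q$ is zero for all large $m$.

However, each $a_i$ lifts to $\pi_1I$. So for odd $m$, the image of this map contains the class
\[a_1\cdots a_m\otimes e_{mN+1}=dx_1\cdots dx_m\otimes e_1\in\pi_0\Sigma^{-m}\THH(A;M).\]
This class is nonzero by \eqref{eq:nonzero}, which is a contradiction.
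\end{proof}

\subsection{The Tate construction}

The Tate construction vanishes on the summand used in Lemma \ref{lem:retract}. For the remaining case we take a $p$-th root of $M$ and work in weight $p$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2) for $F=\THH(-)^{tC_p}$]
This time let
\[C=k[s_1,s_2,\dots]/(s_1^{p+1},s_2^{p+1},\dots),\qquad t_i=s_i^p,\qquad A=C[x].\]
Let $M^{1/p}$ be the telescope of the $s_i$, so that $(M^{1/p})^{\otimes_Cp}\cong M$. For a $C$-algebra $B$, consider the spectrum with $C_p$-action
\[X(B)=\THH\big(B;(B\otimes_CM^{1/p})^{\otimes_Bp}\big).\]
Its underlying spectrum is $\THH(B;M)$. The action on $\pi_0X(B)=B\otimes_CM$ is trivial, because $M^{1/p}$ is a filtered colimit of free modules of rank one.

The weight $p$ summand of $\THH(B\otimes_C(C\oplus M^{1/p}))$ in \eqref{eq:weights} is $\Ind_{C_p}^\TT Y$, where $Y=\Sigma^{-1}S^\rho\otimes X(B)$ and $\rho$ is the regular representation. Restricted to $C_p$, this summand is the cofiber of $1-g$ on $Y$, for a generator $g$. The element $g$ acts trivially on the Tate construction, and $S^\rho/S^1$ is a finite free $C_p$-complex. Hence
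\[(\Ind_{C_p}^\TT Y)^{tC_p}\simeq(\TT/C_p)_+\otimes X(B)^{tC_p},\]
naturally in $B$. Let $B^\bullet$ be the hypercover of $A$ given by Proposition \ref{prop:hypercover}. We claim that $X(A)^{tC_p}\to\Tot X(B^\bullet)^{tC_p}$ is not an equivalence. It will follow that $F$ fails descent along the flat hypercover $B^\bullet\otimes_C(C\oplus M^{1/p})$.

Suppose that it is an equivalence. We have $X(B^\bullet)\simeq B^\bullet\otimes_CM$, with trivial action. For an abelian group $H$ with trivial action, $H^{tC_p}$ is naturally $\prod_{n\in\zz}\Sigma^{2n}\operatorname{cofib}(p:H\to H)$. Also $\Tot(B^\bullet\otimes_CM)\simeq A\otimes_CM$, by flat hyperdescent for modules \cite[D.6.3.3]{SAG}. So the truncation $X(A)\to\pi_0X(A)$ is an equivalence on Tate constructions.

There are $C_p$-equivariant equivalences
\[X(A)\simeq X(C)\otimes\THH(\sphere[x])\simeq X(C)\oplus\bigoplus_{n\geq1}X(C)\otimes(\TT/C_n)_+,\]
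where the $n$-th summand has $\pi_0$ equal to $Mx^n$; see \cite{KMN} for the action on $X$ and \cite{mccandless} for $\THH(\sphere[x])$. The truncation maps of the summands with $n=0$ and $n=p$ are retracts of that of $X(A)$. Since $C_p$ acts trivially on $\TT/C_p$, we find that both maps in
\[X(C)^{tC_p}\otimes(\TT/C_p)_+\longrightarrow X(C)^{tC_p}\longrightarrow M^{tC_p}\]
are equivalences. The first one collapses the circle, so $M^{tC_p}\simeq0$. But $\pi_0M^{tC_p}=M/pM$ is nonzero, because $k/p\neq0$. This contradiction completes the proof.
\end{proof}

\end{document}
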